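\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Col}{\mathcal{C}}
\newcommand{\Cyl}{\mathcal{Z}}
\newcommand{\Mthin}{M_{\mathrm{thin}}}
\newcommand{\pt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Rea}{Re}

\title{\sc A short proof of global existence for
Teichm\"uller harmonic map flow without bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rupflin and Topping proved that the Teichm\"uller harmonic map flow has a
global smooth solution whenever the target contains no harmonic spheres, and so
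in particular whenever it is nonpositively curved. We give a short proof of this
theorem. Like theirs, it bounds the energy weighted by the inverse square of the
injectivity radius. By keeping the dissipation term in the evolution of this
energy, we reduce the analysis of the map on collars to one integration by
parts, and the analysis of holomorphic quadratic differentials to the mean value
property.
\end{abstract}

\section{Introduction}

Let $M$ be a smooth closed oriented surface of genus at least two, and let
$(N,G)$ be a smooth closed Riemannian manifold. To a map $u:M\to N$ and a
hyperbolic metric $g$ on $M$ one associates the energy
\[
E(u,g)=\frac12\int_M|du|_g^2\,dv_g .
\]
Its gradient flow in both variables is the Teichm\"uller harmonic map flow of
Rupflin and Topping \cite{RT},
\begin{equation}\label{flow}
\pt u=\tau_g(u),\qquad \pt g=\frac{\eta^2}{4}\Rea\big(P_g\Phi(u,g)\big).
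\end{equation}
Here $\eta>0$ is a constant, $\tau_g(u)$ is the tension field,
$\Phi(u,g)=(|u_x|^2-|u_y|^2-2i\langle u_x,u_y\rangle)\,dz^2$ is the Hopf
differential, and $P_g$ is the $L^2$-orthogonal projection onto the holomorphic
quadratic differentials. Smooth solutions satisfy
\begin{equation}\label{energy}
\frac{dE}{dt}=-\|\tau_g(u)\|_{L^2(M,g)}^2-\eta^{-2}\|\pt g\|_{L^2(M,g)}^2 .
\end{equation}

By work of Rupflin \cite{R}, a singularity can arise in only two ways. Either the
map develops a \emph{bubble}, meaning a nonconstant harmonic map $S^2\to N$, or
the length $\ell(g(t))$ of the shortest closed geodesic tends to zero. The first
phenomenon is familiar from harmonic map flow \cite{Struwe}, where nonpositive
curvature of the target prevents it \cite{ES}. The second has no counterpart
there. Rupflin and Topping showed that a target which excludes the first also
excludes the second.

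\begin{thm}[{\cite[Theorem 1.1]{RTneg}}]\label{main}
Assume that $N$ admits no bubbles, as is the case if its sectional curvature is
nonpositive. Then for every smooth map $u_0:M\to N$ and every smooth hyperbolic
metric $g_0$ on $M$, the flow \eqref{flow} has a smooth solution on
$M\times[0,\infty)$ with initial data $(u_0,g_0)$.
\end{thm}

Our purpose is to give a short proof. We take three ideas from \cite{RTneg}: to
bound the energy weighted by $\inj_g^{-2}$; to use that, for this weight, the
motion of the metric affects the radial energy on a collar only to lower order;
and to control the angular energy through the absence of bubbles.

In \cite{RTneg}, the only proof we know of, these ideas are carried out by means
of two substantial pieces of analysis. One is the exponential decay of angular
energy along collars, derived from a delay differential inequality. The other is
an asymptotic description of $P_g$, derived from Deligne--Mumford compactness and
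the construction of special bases of holomorphic quadratic differentials.

We need neither. Differentiating the weighted energy $I$ produces a negative
term, the weighted $L^2$ norm $D$ of the tension, which is discarded in
\cite{RTneg}. If it is kept, then the angular energy only has to be bounded in
terms of $I+D$, and one integration by parts does this. Moreover, all that we
then need to know about $\pt g$ is that it is the real part of a holomorphic
differential, with $\|\pt g\|_{L^2}^2$ integrable in time. The projection $P_g$
enters only in the last step, where a Poincar\'e series gives
$\|\pt g\|_{L^\infty}\leq CI$.

We quote four standard results, all of which are also used in \cite{RTneg}: the
existence theorem of \cite{R}, the small energy estimate, the removable
singularity theorem and the collar lemma. Each is stated below.

\begin{rmk}
Combined with \cite{RT,RTZ,HRT}, Theorem \ref{main} shows that the flow
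decomposes $u_0$ into branched minimal immersions; see
\cite[Theorem 1.2 and Section 2.3]{RTneg}. We add nothing to that deduction. Nor
do we recover the asymptotic formula for $d\ell/dt$ in \cite[Lemma 2.2]{RTneg},
which has other uses \cite{RR}. Correspondingly, our lower bound for $\ell(g(t))$
is doubly exponential in $t$, whereas \cite{RTneg} yields an exponential one. For
targets that do admit bubbles, see \cite{RTglobal,RR}.
\end{rmk}

In Section \ref{sec:main} we deduce Theorem \ref{main} from two lemmas. Section
\ref{sec:ang} treats the angular energy. Section \ref{sec:hor} treats the metric
and proves the lemma concerning $P_g$. Section \ref{sec:I} proves the lemma
concerning $I$. The appendix collects the facts about collars.

\section{Excluding degeneration in finite time}\label{sec:main}

We regard $N$ as isometrically embedded in a Euclidean space. If $N$ has
nonpositive curvature, then it admits no bubbles, for the following classical
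reason. A harmonic map $S^2\to N$ lifts to the universal cover, where the squared
distance from a point is smooth and strictly convex. The composition of the lift
with this function is subharmonic, hence constant, and strict convexity forces
the differential of the map to vanish. From now on we assume only that $N$ admits
no bubbles.

\subsection{The weighted energy}

For a hyperbolic metric $g$ on $M$ put
\[
\iota=\min\{\inj_g,\tfrac12\},\qquad \Mthin=\{\iota<\tfrac12\}.
\]
As explained in the appendix, $\log\iota$ is $1$-Lipschitz on $(M,g)$, and
$\Mthin$ is contained in a disjoint union of collars with metrics
$\rho(s)^2(ds^2+d\theta^2)$. On these we use the orthonormal frame
$e_1=\rho^{-1}\partial_\theta$, $e_2=\rho^{-1}\partial_s$, and write
$u_i=du(e_i)$. Define
\[
I=\frac12\int_M\iota^{-2}|du|^2\,dv_g,\qquad
D=\int_M\iota^{-2}|\tau_g(u)|^2\,dv_g .
\]
A smooth family of hyperbolic metrics $g(t)$ is a \emph{horizontal curve} if
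$\pt g$ is at each time the real part of a holomorphic quadratic differential. In
that case $\pt g$ is trace-free, so $dv_g$ does not depend on $t$.

\subsection{Proof of the main theorem}

The theorem follows from the next two lemmas, which are proved in Sections
\ref{sec:I} and \ref{sec:proj} respectively. The first applies to every
horizontal curve, whether or not it comes from \eqref{flow}.

\begin{lemma}\label{lem:I}
Let $g(t)$, $t\in[0,T)$, be a horizontal curve, and let $u$ be a smooth solution
of $\pt u=\tau_g(u)$ with $E(u,g)\leq E_0$ at all times. Then $I$ is locally
Lipschitz in $t$, and almost everywhere
\[
\frac{dI}{dt}\leq C\big(1+\|\pt g\|_{L^2(M,g)}^2\big)\,I ,
\]
where $C$ depends only on $N$ and $E_0$.
\end{lemma}

\begin{lemma}\label{lem:P}
There is a universal constant $C$ such that every smooth quadratic differential
$\Phi$ on $(M,g)$ satisfies
\[
\|P_g\Phi\|_{L^\infty(M,g)}\leq C\int_M\iota^{-2}|\Phi|\,dv_g .
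\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
By \cite[Theorem 1.1]{R}, there is a weak solution with the given initial data on
an interval $[0,T)$, where either $T=\infty$ or $\ell(g(t))\to0$ as
$t\nearrow T$. It is smooth except at finitely many times in $(0,T)$, at each of
which a bubble forms. Since $N$ admits no bubbles, it is smooth on $[0,T)$.

Suppose that $T<\infty$, and let $E_0=E(u_0,g_0)$. By \eqref{energy} we have
$E\leq E_0$ and $\int_0^T\|\pt g\|_{L^2}^2\,dt\leq\eta^2E_0$. Lemma \ref{lem:I}
therefore gives
\[
I(t)\leq I(0)\,e^{C(T+\eta^2E_0)}\qquad\text{for all }t<T .
\]
Since $|\Phi(u,g)|\leq C|du|^2$, Lemma \ref{lem:P} gives
$\|\pt g\|_{L^\infty}\leq C\eta^2I$, which is thus at most some constant
$\Lambda$ on $[0,T)$. Hence $g(t)\geq e^{-\Lambda T}g_0$. Closed geodesics of
$g(t)$ are noncontractible, so $\ell(g(t))\geq e^{-\Lambda T/2}\ell(g_0)$ for all
$t<T$, a contradiction.
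\end{proof}

\section{Bounding the angular energy}\label{sec:ang}

In this section the metric is fixed. We prove that the angular part of the energy
can bear the weight $\iota^{-4}$.

\begin{lemma}\label{lem:ang}
If $u:(M,g)\to N$ is smooth and $E(u,g)\leq E_0$, then
\[
\int_{\Mthin}\iota^{-4}|u_1|^2\,dv_g\leq C(I+D),
\]
where $C$ depends only on $N$ and $E_0$.
\end{lemma}

We write $\Cyl_L(s)=(s-L,s+L)\times S^1$, with $S^1=\R/2\pi\mathbb Z$. Throughout
this section $\nabla$, $\Delta$, $\tau$ and integrals without a volume element
refer to the flat metric.

\subsection{Small tension gives small energy on circles}

The absence of bubbles enters the proof of Lemma \ref{lem:ang} through the
following standard consequence of bubbling analysis.

\begin{lemma}\label{lem:circle}
For all $E_0,\eps>0$ there is $L>0$ such that every smooth map
$u:\Cyl_L(0)\to N$ with $E(u)\leq E_0$ and $\|\tau(u)\|_{L^2}\leq 1/L$ satisfies
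$\int_{\{0\}\times S^1}|\nabla u|^2\,d\theta\leq\eps$.
\end{lemma}

We include the usual argument, which rests on two facts.
\begin{enumerate}
\item[(a)] There are $\eps_0>0$ and $C$, depending on $N$, such that a smooth map
from a flat disc $B_r$ to $N$ with energy at most $\eps_0$ satisfies
$\|\nabla^2u\|_{L^2(B_{r/2})}\leq C(r^{-1}\|\nabla u\|_{L^2(B_r)}
+\|\tau(u)\|_{L^2(B_r)})$. See \cite{DT} or \cite[Lemma 3.3]{RT}.
\item[(b)] A finite energy harmonic map from a punctured disc to $N$ extends
smoothly over the puncture \cite[Theorem 3.6]{SU}.
\end{enumerate}

\begin{proof}
Consider smooth maps $v_n$ on domains exhausting $\R^2$ or $\R\times S^1$, with
energy at most $E_0$ and $\|\tau(v_n)\|_{L^2}\to0$. Suppose that they \emph{do
not concentrate}: for each compact set $K$ there is $r>0$ with
$E(v_n;B_r(p))\leq\eps_0$ for all $p\in K$ and all large $n$. By (a) they are
bounded in $W^{2,2}_{loc}$, so a subsequence converges in every $W^{1,q}_{loc}$,
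$q<\infty$, to a harmonic map of finite energy. By (b) the limit extends to
$S^2$, so it is constant. Along the subsequence, then, $\nabla v_n\to0$ in
$L^2_{loc}$ and, by compactness of the trace, in $L^2$ of each circle.

Suppose now that for each $L=n$ there is a counterexample $u_n$. By the first
paragraph, this sequence concentrates. Let $r_n(p)$ be the largest $r\leq1$ with
$E(u_n;B_r(p))\leq\eps_0$; this is a positive $1$-Lipschitz function of $p$.
Along a subsequence we have $\inf_{|s|\leq R-1}r_n\to0$ for some $R$. Choose
$p_n=(s_n,\theta_n)$ minimising $r_n/(R-|s|)$ over $\Cyl_R(0)$, and put
$\lambda_n=r_n(p_n)$ and $d_n=R-|s_n|$. Then $\lambda_n/d_n\to0$, and
$r_n\geq\lambda_n/2$ on $B_{d_n/2}(p_n)$. Hence the maps
$v_n(z)=u_n(p_n+\lambda_nz)$, defined for $|z|<\min\{1,d_n/2\}/\lambda_n$,
satisfy all the assumptions of the first paragraph. But $E(v_n;B_1)=\eps_0$ for
large $n$, a contradiction.
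\end{proof}

\subsection{The weighted estimate}

We test the equation with $u$ minus its mean over circles, a device that goes
back to \cite{SU}; see also \cite{DT}. We also use that chords of $N$ are tangent
to second order, much as in \cite{CM}: by Taylor's theorem and compactness,
\begin{equation}\label{chord}
|\nu\cdot(a-b)|\leq C|\nu|\,|a-b|^2
\qquad\text{for }a,b\in N\text{ and }\nu\perp T_aN .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:ang}]
Fix a collar $\Col=(-X,X)\times S^1$ and let $f=1/\rho$. By \eqref{f} and
\eqref{rho},
\[
|f'|\leq1,\qquad f(\pm X)<\pi,\qquad \iota^{-1}\leq f\leq\pi\iota^{-1}.
\]
We have $dv_g=f^{-2}ds\,d\theta$, $u_1=fu_\theta$ and $\tau_g(u)=f^2\tau$, where
$\tau=\tau(u)$. As the collars are disjoint, it is enough to show that
\begin{equation}\label{goal}
\int_\Col f^4|u_\theta|^2\leq C(I_\Col+D_\Col),\quad\text{where}\quad
I_\Col=\int_\Col f^2|\nabla u|^2,\quad D_\Col=\int_\Col f^4|\tau|^2 .
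\end{equation}

Let $v=u-\frac1{2\pi}\int_{S^1}u\,d\theta$, and set
\[
\alpha(s)=\int_{S^1}|u_\theta|^2\,d\theta,\qquad
\beta(s)=\int_{S^1}|\nabla u|^2\,d\theta .
\]
On each circle we have $\int|v|^2d\theta\leq\alpha$ by Wirtinger's inequality,
and $\int\nabla u\cdot\nabla v\,d\theta=\alpha+\int|v_s|^2d\theta\geq\alpha$.
Write $\Delta u=\tau+\nu$, where $\nu$ is normal to $N$ at $u$ and
$|\nu|\leq C|\nabla u|^2$. The vector $v(s,\theta)$ is the mean over $\theta'$ of
the chords $u(s,\theta)-u(s,\theta')$, whose squared lengths are at most
$C\min\{1,\alpha(s)\}$. Thus \eqref{chord} gives
\begin{equation}\label{normal}
\int_{S^1}|\nu\cdot v|\,d\theta\leq C_0\,\beta\min\{1,\alpha\},
\end{equation}
with $C_0$ depending only on $N$.

Take $L$ from Lemma \ref{lem:circle} for $\eps=1/(2C_0)$, and define
\[
\omega=\big(\max\{f-L-\pi,0\}\big)^4,\qquad
A=\int_{-X}^X\omega\,\alpha\,ds .
\]
Then $\omega$ has compact support in $(-X,X)$, and it satisfies $\omega\leq f^4$
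and $|\omega'|\leq4f\omega^{1/2}$. Integration by parts and the Cauchy--Schwarz
inequality give
\begin{equation}\label{parts}
\begin{aligned}
A\leq\int_\Col\omega\,\nabla u\cdot\nabla v
&=-\int_\Col\omega\,\tau\cdot v-\int_\Col\omega'u_s\cdot v
-\int_\Col\omega\,\nu\cdot v\\
&\leq A^{1/2}\big(D_\Col^{1/2}+4I_\Col^{1/2}\big)
+C_0\int_{-X}^X\omega\,\beta\min\{1,\alpha\}\,ds .
\end{aligned}
\end{equation}

The values of $s$ with $\beta(s)\leq\eps$ contribute at most $A/2$ to the last
term. Suppose instead that $\beta(s)>\eps$ and $\omega(s)>0$. Since
$f(s)>L+\pi$ and $f$ is $1$-Lipschitz, the cylinder $\Cyl_L(s)$ lies in $\Col$,
and $f^4\geq\omega(s)$ on it. Lemma \ref{lem:circle} shows that
$\|\tau\|_{L^2(\Cyl_L(s))}>1/L$. Therefore
\[
\omega(s)\leq L^2\,\omega(s)\int_{\Cyl_L(s)}|\tau|^2\leq L^2D_\Col .
\]
As $\int\beta\,ds\leq2E_0$, these values of $s$ contribute at most
$2C_0E_0L^2D_\Col$.

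Now \eqref{parts} and Young's inequality give $A\leq C(I_\Col+D_\Col)$. This
implies \eqref{goal}, because $f^4\leq16\,\omega+4(L+\pi)^2f^2$.
\end{proof}

\section{Horizontal curves of metrics}\label{sec:hor}

All constants in this section are universal. Given $p\in M$, we write
$(M,g)=\D/\Gamma$, where the unit disc $\D$ carries the metric
$4(1-|z|^2)^{-2}|dz|^2$ and the origin lies over $p$. We identify tensors on $M$
with their lifts. For a quadratic differential $\Psi=\psi\,dz^2$ the tensor norm
satisfies
\[
|\Psi|=\tfrac12(1-|z|^2)^2|\psi|,\qquad |\Psi|\,dv_g=2|\psi|\,dx\,dy,\qquad
|\Psi|=\sqrt2\,|\Rea\Psi| .
\]

\subsection{Pointwise bounds for holomorphic differentials}

The following crude bounds are all that we need. Sharper ones, with
$\iota^{-1/2}$ in place of $\iota^{-1}$, can be found in
\cite[Lemma 2.6]{RThor}; see also \cite{BW}.

\begin{lemma}\label{lem:mv}
Every holomorphic quadratic differential $\Psi$ on $(M,g)$ satisfies
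\[
|\Psi|\leq C\iota^{-2}\|\Psi\|_{L^1(M,g)},\qquad
|\Psi|+|\nabla\Psi|\leq C\iota^{-1}\|\Psi\|_{L^2(M,g)} .
\]
\end{lemma}

\begin{proof}
The disc $|z|<\tanh(\iota(p)/2)$ projects injectively onto $B_{\iota(p)}(p)$. The
mean value property of $\psi$ on this disc gives
\[
|\Psi|(p)\leq C\iota(p)^{-2}\int_{B_{\iota(p)}(p)}|\Psi|\,dv_g .
\]
Both bounds for $|\Psi|$ follow, the second by Cauchy--Schwarz. Cauchy's estimate
on the ball of hyperbolic radius $1$ in $\D$ gives
$|\nabla\Psi|(p)=C|\psi'(0)|\leq C\sup_{B_1(p)}|\Psi|$. Since
$\iota\geq\iota(p)/e$ on $B_1(p)$, the bound for $|\nabla\Psi|$ follows from that
for $|\Psi|$.
\end{proof}

\subsection{The projection}\label{sec:proj}

We use the classical reproducing property of Poincar\'e series, for which see
\cite{Kra}. The case we need is proved along the way.

\begin{proof}[Proof of Lemma \ref{lem:P}]
Fix $p\in M$, and let $K=\sum_{\gamma\in\Gamma}\gamma^*(dz^2)$. If $F$ is a
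fundamental domain, then
\[
\sum_{\gamma\in\Gamma}\int_F|\gamma^*(dz^2)|\,dv_g=\int_\D|dz^2|\,dv_g=2\pi .
\]
So the series converges in $L^1_{loc}$, and it defines a holomorphic quadratic
differential on $M$ with $\|K\|_{L^1(M,g)}\leq2\pi$. By Lemma \ref{lem:mv},
$|K|\leq C\iota^{-2}$.

Write $P_g\Phi=\psi\,dz^2$. As $K$ is holomorphic and $|P_g\Phi|$ is bounded, we
can unfold the integral and apply the mean value property on circles to obtain
\[
\langle\Phi,K\rangle_{L^2(M,g)}=\langle P_g\Phi,K\rangle_{L^2(M,g)}
=\int_\D\psi\,(1-|z|^2)^2\,dx\,dy=\frac\pi3\,\psi(0).
\]
Hence $|P_g\Phi|(p)=\frac12|\psi(0)|\leq C\int_M\iota^{-2}|\Phi|\,dv_g$.
\end{proof}

\subsection{Evolution of the injectivity radius}

The next lemma takes the place of \cite[Lemma 5.2]{RTneg}. As there and in
\cite[Section 2]{RThor}, we start by differentiating the length of a shortest
loop.

\begin{lemma}\label{lem:inj}
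Let $g(t)$, $t\in[0,T)$, be a horizontal curve, and put $h=\pt g$ and
$m=\|h\|_{L^2(M,g)}$. Then $\iota$ is locally Lipschitz on $M\times[0,T)$.
Wherever $\pt\iota$ exists with $t>0$, it vanishes if $\iota=\frac12$, while
\[
\big|\pt\log\iota-\tfrac12h(e_1,e_1)\big|\leq Cm\qquad\text{if }\iota<\tfrac12 .
\]
\end{lemma}

\begin{proof}
On a hyperbolic surface, $2\inj_g(p)$ is the least length of a noncontractible
loop based at $p$. Hence $\iota$ is locally Lipschitz in $t$, uniformly in $p$,
and we already know that it is Lipschitz in $p$. Where $\iota=\frac12$ it is
maximal, so $\pt\iota=0$.

Suppose that $r=\iota(p,t)<\frac12$, and let $c:[0,2r]\to M$ be a shortest
noncontractible loop at $p$ for $g(t)$. It is a geodesic, which we parametrise by
arclength. At any time $t'$ its length is at least $2\iota(p,t')$, with equality
for $t'=t$. The derivatives at $t$ therefore agree:
\begin{equation}\label{loop}
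\pt\log\iota(p,t)=\frac12\cdot\frac1{2r}\int_0^{2r}h(\dot c,\dot c).
\end{equation}

Every point of $c$ lies on a noncontractible loop of length $2r$, and is within
distance $\frac12$ of $p$. Thus $r/2\leq\iota\leq r$ along $c$. In particular $c$
stays in one collar, and Lemma \ref{lem:mv} gives $|h|+|\nabla h|\leq Cm/r$ along
$c$. Since $\dot c$ is parallel and $|\nabla e_1|\leq1$ by \eqref{frame}, each of
the functions $h(\dot c,\dot c)$ and $h(e_1,e_1)$ varies by at most $Cm$ along
$c$. By Rolle's theorem, $s\circ c$ has a critical point. There
$\dot c=\pm e_1$, so the two functions agree. Consequently $h(\dot c,\dot c)$
stays within $Cm$ of $h(e_1,e_1)(p)$, and \eqref{loop} gives the claim.
\end{proof}

\section{Bounding the weighted energy $I$}\label{sec:I}

It remains to combine Lemmas \ref{lem:ang} and \ref{lem:inj}.

\begin{proof}[Proof of Lemma \ref{lem:I}]
Write $h=\pt g$, $m=\|h\|_{L^2(M,g)}$ and $\tau=\tau_g(u)=\pt u$. The function
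$\iota^{-2}|du|^2$ is locally Lipschitz on $M\times[0,T)$, and $dv_g$ is
independent of $t$. So $I$ is locally Lipschitz, and for almost every $t$,
\begin{equation}\label{dI}
\frac{dI}{dt}=\int_M\iota^{-2}\langle du,d\tau\rangle\,dv_g
-\int_M\iota^{-2}Q\,dv_g ,
\end{equation}
where
\[
Q=(\pt\log\iota)\,|du|^2+\tfrac12\langle h,u^*G\rangle .
\]
In the first term we integrate by parts. Using $\Delta_gu\cdot\tau=|\tau|^2$ and
$|\nabla\iota|\leq\iota$, we get
\begin{equation}\label{good}
\int_M\iota^{-2}\langle du,d\tau\rangle\,dv_g
\leq-D+2\int_M\iota^{-2}|du|\,|\tau|\,dv_g\leq-\tfrac12D+4I .
\end{equation}

Outside $\Mthin$, Lemmas \ref{lem:mv} and \ref{lem:inj} give $|Q|\leq Cm|du|^2$
almost everywhere. On $\Mthin$ put $h_{ij}=h(e_i,e_j)$, so that
$h_{22}=-h_{11}$. By Lemma \ref{lem:inj}, up to an error of at most $Cm|du|^2$,
the quantity $Q$ equals
\[
\tfrac12h_{11}\big(|u_1|^2+|u_2|^2\big)
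+\tfrac12h_{11}\big(|u_1|^2-|u_2|^2\big)+h_{12}\,u_1\cdot u_2
=h_{11}|u_1|^2+h_{12}\,u_1\cdot u_2 .
\]
The radial term $|u_2|^2$ has cancelled, as it does in \cite[Section 5]{RTneg}.
By Lemma \ref{lem:mv}, what remains is at most $Cm\,\iota^{-1}|u_1|\,|du|$ in
absolute value. The Cauchy--Schwarz inequality, Lemma \ref{lem:ang} and Young's
inequality now give
\begin{align*}
\int_M\iota^{-2}|Q|\,dv_g
&\leq CmI+CmI^{1/2}\bigg(\int_{\Mthin}\iota^{-4}|u_1|^2\,dv_g\bigg)^{1/2}\\
&\leq CmI+CmI^{1/2}(I+D)^{1/2}\\
&\leq\tfrac12D+C(1+m^2)I .
\end{align*}
When this and \eqref{good} are inserted into \eqref{dI}, the terms in $D$ cancel,
leaving $dI/dt\leq C(1+m^2)I$.
\end{proof}

\appendix
\section{Appendix}

We use the collar lemma in conformal coordinates; see \cite{Randol} and
\cite[Theorems 4.1.1 and 4.1.6]{Buser}.

\begin{lemma}
On a closed oriented hyperbolic surface, every simple closed geodesic of length
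$\ell\leq2\arsinh1$ has a neighbourhood, its collar, isometric to
$(-X,X)\times S^1$ with the metric $\rho(s)^2(ds^2+d\theta^2)$, where
\[
\rho(s)=\frac{\ell}{2\pi\cos\frac{\ell s}{2\pi}},\qquad
X=\frac{2\pi}\ell\Big(\frac\pi2-\arctan\sinh\frac\ell2\Big).
\]
These collars are pairwise disjoint. Outside them $\inj_g\geq\arsinh1>\frac12$,
and inside them
\begin{equation}\label{injformula}
\sinh(\inj_g)=\frac{\sinh(\ell/2)}{\ell/2}\,\pi\rho .
\end{equation}
\end{lemma}

The function $f=1/\rho=\frac{2\pi}\ell\cos\frac{\ell s}{2\pi}$ satisfies
\begin{equation}\label{f}
|f'|\leq1,\qquad f\geq f(\pm X)=\frac{2\pi}\ell\tanh\frac\ell2\in(2,\pi).
\end{equation}
In particular $\rho<\frac12$, so \eqref{injformula} gives
$\sinh(\inj_g)\geq\pi\rho\geq\sinh\rho$. On the other hand, the circles
$\{s\}\times S^1$ are noncontractible and have length $2\pi\rho$. Hence
\begin{equation}\label{rho}
\rho\leq\iota\leq\pi\rho\qquad\text{on each collar.}
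\end{equation}
Since $\nabla_{e_1}e_1=f'e_2$ and $\nabla_{e_2}e_1=0$, we have
\begin{equation}\label{frame}
|\nabla e_1|=|\nabla\log\rho|=|f'|\leq1 .
\end{equation}
Finally, differentiating \eqref{injformula} gives
$|\nabla\inj_g|=\tanh(\inj_g)\,|\nabla\log\rho|\leq\inj_g$ on each collar. As
$\iota$ is constant outside a compact subset of the collars, $\log\iota$ is
$1$-Lipschitz on $(M,g)$.

\end{document}
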